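\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exa}[Lem]{Example}

\title[Higher commutativity for the derived Hecke algebra]{Higher commutativity for the spherical derived Hecke algebra}
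\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spherical derived Hecke algebra of a split $p$-adic group is the cohomology of a dg algebra over the classical Hecke algebra. We study when this dg algebra is commutative.
If $q\equiv 1 \bmod \ell$ and $\ell$ does not divide the order of the Weyl group, we lift the derived Satake isomorphism to the chain level, with coefficients in $\Z_\ell$, and obtain an $E_\infty$-structure.
For $\GL_n$ and most other groups with connected centre we show that at every non-banal prime with $q\not\equiv 1\bmod \ell$ there is not even an $E_2$-structure over the classical Hecke algebra.
\end{abstract}

\maketitle

\subsection*{Introduction}
Let $G$ be a split reductive group over a $p$-adic field with residue field $\F_q$, let $K\subseteq G$ be a hyperspecial subgroup, $W$ the Weyl group and $\ell\neq p$ an odd prime.
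For a $\Z_\ell$-algebra $R$ consider the dg algebra
$$\cH(G)=\REnd_G(R[G/K]).$$
Its cohomology is Venkatesh's spherical derived Hecke algebra, and its cohomology in degree $0$ is the classical Hecke algebra $\cZ_G$.
Venkatesh computed the cohomology ring for $R=\Z/\ell^r\Z$ when $q\equiv 1\bmod \ell^r$ and $\ell\nmid |W|$, and found it to be graded-commutative (\cite{Ve}, Section 3).
Gehrmann proved graded-commutativity in two situations: when $\ell$ does not divide the number of $\F_q$-points of the flag variety, and when $\ell$ does not divide the order of any proper parabolic subgroup over $\F_q$ (\cite{Ge}, Theorem 4.5 and Proposition 5.1).

Behind these results lies the question whether $\cH(G)$ itself is commutative.
It is the dg algebra, and not only its cohomology, that enters the categorical Langlands correspondence (see \cite{Zh1}, \cite{Zh2}, and \cite{Fe} for Taylor--Wiles primes).
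In a remark following Conjecture 4.3.1 of \cite{Zh1}, Zhu raises the expectation that $\cH(G)$ has a natural $E_3$-structure, which would explain graded-commutativity.
Now $\cH(G)$ is naturally an algebra over $\cZ_G$, because $\cZ_G$ acts on all smooth representations through the Bernstein centre.
We ask for commutativity over $\cZ_G$ and find that it is governed by the congruence $q\equiv 1\bmod \ell$:
\begin{itemize}
\item If $q\equiv 1\bmod \ell$ and $\ell\nmid|W|$, there is an equivalence of $\cZ_G$-algebras
$$\cH(G)\simeq C^\ast\big(\underline{T}(\F_q)\rtimes W,\,R[X_\bullet]\big),$$
where $X_\bullet$ is the cocharacter group of a maximal split torus $\underline T$. In particular, $\cH(G)$ is an $E_\infty$-algebra over $\cZ_G$ (see Theorem \ref{satake}).
\item Let $R=\overline{\F}_\ell$ and suppose that $G$ has connected centre and no factor of type $G_2$, $F_4$ or $E_8$. If $q\not\equiv 1\bmod\ell$ and $\ell$ divides $|G(\F_q)|$, then $\cH(G)$ is not an $E_2$-algebra over $\cZ_G$ (see Theorem \ref{failure}).
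\end{itemize}
For these groups and $\ell\nmid |W|$ this is a complete answer (see Corollary \ref{classification}).
For example, if $\ell>n$, then $\cH(\GL_n)$ is commutative over the classical Hecke algebra if and only if the order of $q$ modulo $\ell$ is $1$ or exceeds $n$.
The failure already occurs in the second situation of \cite{Ge}, where the cohomology ring is graded-commutative.

The usual source of an $E_3$-algebra is the endomorphism algebra of the unit of a braided monoidal category.
We deduce that for $\GL_n$ and $\PGL_n$, with $q$ of order $n>1$ modulo $\ell$, no such category contains the smooth representations and has $\overline{\F}_\ell[G/K]$ as its unit (see Corollary \ref{braided}).
This applies, for instance, to sheaves on $\mathrm{Bun}_G$.
We do not decide whether the underlying $\overline{\F}_\ell$-algebra of $\cH(G)$ has some $E_3$-structure that ignores the action of $\cZ_G$ on representations.

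Let us describe the proofs.
The Jacquet functor gives a Satake map on the chain level, and the difficulty is to make it $W$-equivariant.
The normalized intertwining operators (as in \cite{Lu}) have poles.
We replace each of them by a pair of natural transformations without poles, which can be split on $R[G/K]$ for degree reasons.

For the negative result we reduce to a minimal Levi subgroup whose group of $\F_q$-points has order divisible by $\ell$.
It has two unramified characters with the same Hecke eigenvalues, and they provide two different null-homotopies of one Hecke operator on Tate cochains.
An $E_2$-structure would turn their difference into a module whose Tate cohomology lives in even degrees only, and no such module exists.

\subsection*{Notations}
Throughout, $\ell\neq p$ is an odd prime, $e$ is the order of $q$ modulo $\ell$, and $k=\overline{\F}_\ell$.
We fix $\sqrt q\in\overline{\Q}_\ell$, and the coefficient ring $R$ is a commutative $\Z_\ell[\sqrt q]$-algebra.

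Complexes are graded cohomologically and their tensor products are derived.
We write $D(\Lambda)$ for the derived $\infty$-category of a ring $\Lambda$.
If $\Lambda$ is commutative, a $\Lambda$-algebra is an $E_1$-algebra in $D(\Lambda)$, that is, a dg $\Lambda$-algebra up to quasi-isomorphism.
The continuous cochain complex of a profinite group $\Gamma$ is $C^\ast(\Gamma,-)$.
For finite $\Gamma$ the Tate cochain complex is $\widehat C^\ast(\Gamma,-)$.

\section{Split reductive groups}
Let $F$ be a finite extension of $\Q_p$ with integers $\mathcal O_F$, uniformizer $\varpi$ and residue field $\F_q$.
Let $\underline G$ be a split connected reductive group over $\mathcal O_F$ with a split maximal torus and Borel subgroup $\underline T\subseteq\underline B$.
Groups of $F$-points are denoted by $G$, $T$, $B$, and $K=\underline G(\mathcal O_F)$.
Let $\overline N\subseteq G$ be the unipotent radical of the Borel subgroup opposite to $B$.

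Inside the cocharacter group $X_\bullet$ of $\underline T$ we have the monoid $P^+$ of dominant cocharacters and the group $X_0$ of central ones.
We write $\nu\leq\lambda$ if $\lambda-\nu$ is a sum of positive coroots, and we put $\varpi^\lambda=\lambda(\varpi)$.
For $\lambda\in P^+$ let $\underline M_\lambda$ be the centralizer of $\lambda$.
The cosets $\varpi^\lambda K$ represent the $K$-orbits on $G/K$, and the stabilizer of $\varpi^\lambda K$ is an extension of $\underline M_\lambda(\F_q)$ by a pro-$p$ group.

\begin{Pro}\label{BT}
Let $\lambda,\mu\in P^+$ and $\nu\in X_\bullet$.
\begin{enumerate}[(a)]
\item If $K\varpi^\lambda K$ meets $\overline N\varpi^\nu K$, then $\nu\leq\lambda$. For $\nu=\lambda$ the intersection is $\varpi^\lambda K$.
\item If $\nu\in P^+$ and $\varpi^\nu\in K\varpi^\lambda K\varpi^\mu K$, then $\nu\leq\lambda+\mu$. The only coset $gK\subseteq K\varpi^\lambda K$ with $\varpi^{\lambda+\mu}\in gK\varpi^\mu K$ is $\varpi^\lambda K$.
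\end{enumerate}
\end{Pro}
\begin{proof}
See (4.4.4) of \cite{BT}.
\end{proof}

\begin{Def}
Let $e>1$. We call $\underline G$ \emph{$\ell$-minimal} if $\ell$ divides the order of $\underline G(\F_q)$, but not the order of any of its proper parabolic subgroups.
\end{Def}

\begin{Exa}
The groups $\GL_e$ and $\PGL_e$ are $\ell$-minimal.
\end{Exa}

Our negative results use the following hypothesis, which passes to Levi subgroups:
\[\label{hyp}\tag{H}
\text{the centre of $\underline G$ is a torus, and $\underline G$ has no factor of type $G_2$, $F_4$ or $E_8$.}
\]

\begin{Lem}\label{minimal}
Suppose that $e>1$ and that $\underline G$ is $\ell$-minimal and satisfies \eqref{hyp}.
\begin{enumerate}[(a)]
\item The Sylow $\ell$-subgroups of $\underline G(\F_q)$ are cyclic.
\item There are a character $\psi\colon G\to k^\times$, trivial on $K$ and on the centre, and a minuscule $\mu\in P^+$ with $\psi(\varpi^\mu)\neq 1$.
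\end{enumerate}
\end{Lem}
\begin{proof}
Up to powers of $q$ and $q-1$, the order of $\underline G(\F_q)$ is $\prod_i(q^{d_i}-1)$, where the $d_i$ are the degrees of $W$.
So $\ell$ divides it if and only if $e$ divides some $d_i$.
By minimality the root system is irreducible, and the tables of degrees leave the types
$$A_{e-1},\quad B_{e/2},\quad C_{e/2},\quad D_{e/2+1}\ (e\geq 6),\quad E_6\ (e=9,12),\quad E_7\ (e=14,18).$$
In each case exactly one degree is divisible by $e$, and it equals $e$.
Hence the $e$-th cyclotomic polynomial occurs once in the order polynomial, and it is the only cyclotomic factor whose value at $q$ is divisible by $\ell$.
This implies (a) (see Section 25 of \cite{MT}).

Let $Q^\vee$ be the coroot lattice.
There is a homomorphism $G\to X_\bullet/Q^\vee$ which is trivial on $K$ and sends $\varpi^\lambda$ to $\lambda$.
Since the centre is a torus, $X_\bullet/(Q^\vee+X_0)$ is the fundamental group of the adjoint group.
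In the six cases its order is $e,2,2,4,3,2$, so it is non-trivial and, as $\ell>e$, of order prime to $\ell$.
Let $\psi$ come from a non-trivial character of this group.
Every class in $X_\bullet/Q^\vee$ contains a dominant cocharacter which is minuscule or central, and (b) follows.
\end{proof}

\section{Commutative dg algebras and Tate cohomology}
We will obstruct a structure that is much weaker than an $E_2$-structure.

\begin{Def}
A \emph{multiplication} on a $\Lambda$-algebra $E$ is a map of $\Lambda$-algebras $m\colon E\otimes_\Lambda E\to E$ whose restriction to each factor is homotopic to the identity.
\end{Def}

Every $E_2$-algebra over $\Lambda$ has a multiplication, by Dunn additivity (\cite{HA}, Theorem 5.1.2.2).
If $E$ has a multiplication, then $\HH^\ast(E)$ is graded-commutative.
Multiplications are preserved by extension and restriction of scalars.
They also pass to the localization $E[y^{-1}]$ at a cohomology class $y$ of even degree, whose cohomology is $\HH^\ast(E)[y^{-1}]$.
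Indeed, $E\otimes_\Lambda E\to E[y^{-1}]$ inverts $y\otimes 1$ and $1\otimes y$, so the universal property of localization applies (see \cite{BCL}).

Let $k[\epsilon]$ be the exterior algebra on a generator of degree $-1$.
We regard $k$ as a $k[t]$-algebra via $t\mapsto 0$.

\begin{Lem}\label{circle}
Let $E$ be a $k[t]$-algebra with a multiplication, and let $a_1,a_2\colon k\to E$ be maps of $k[t]$-algebras which are not homotopic as maps of $k[t]$-modules.
Then there is a map of $k$-algebras $k[\epsilon]\to E$ which sends $\epsilon$ to a non-zero class.
\end{Lem}
\begin{proof}
The Koszul resolution gives $k\otimes_{k[t]}k\simeq k[\epsilon]$.
Put $a=m\circ(a_1\otimes a_2)$.
If $i_1,i_2\colon k\to k\otimes_{k[t]}k$ are the two inclusions, then $a\circ i_j\simeq a_j$.
The maps $i_1$ and $i_2$ agree after composition with $k[t]\to k$.
So the module map $i_1-i_2$ factors through the cone $k[t][1]$ of $k[t]\to k$, by means of a class in $\HH^{-1}(k[\epsilon])=k\epsilon$.
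If $a$ killed $\epsilon$, then $a_1-a_2$ would be null-homotopic.
\end{proof}

Let $\Gamma$ be a finite group with a non-trivial cyclic Sylow $\ell$-subgroup $C$, and let $k'\supseteq k$ be a field.
The cohomology of $\Gamma$ is periodic: some class $y\in\HH^\ast(\Gamma,k)$ of positive even degree is invertible in Tate cohomology, and
$$C^\ast(\Gamma,N)[y^{-1}]\simeq\widehat C^\ast(\Gamma,N)$$
for every $k[\Gamma]$-module $N$ (see Section VI.9 of \cite{Br}).
The next lemma is a form of the classical fact that a generator of $\HH^1(C,k)$ has a non-zero Massey power (compare \cite{Kr}).

\begin{Lem}\label{nocircle}
Every map of $k$-algebras $k[\epsilon]\to\widehat C^\ast(\Gamma,k')$ sends $\epsilon$ to the zero class.
\end{Lem}
\begin{proof}
Restriction to $C$ is injective on Tate cohomology, so we may assume $\Gamma=C$.
The ring $\widehat\HH{}^\ast(C,k')$ is the tensor product of a Laurent polynomial ring on a class of degree $2$ and an exterior algebra on a class of degree $1$.
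If the image of $\epsilon$ is non-zero, this ring is a free $k[\epsilon]$-module on its even part.
The right $\widehat C^\ast(C,k')$-module
$$k\otimes_{k[\epsilon]}\widehat C^\ast(C,k')$$
then has cohomology $k'$ in every even degree and $0$ in every odd degree.

The trivial module is a compact generator of the stable category of all $k'[C]$-modules, with endomorphism algebra $\widehat C^\ast(C,k')$.
Hence every right module over this algebra has the form $\widehat C^\ast(C,N)$ (\cite{HA}, Theorem 7.1.2.1).
But a $k'[C]$-module $N$ with one vanishing Tate cohomology group is free (see Section VI.8 of \cite{Br}), and then all of them vanish.
This is a contradiction.
\end{proof}

For the positive result we need a splitting criterion.
Let $\Lambda\to\Lambda'$ be a homomorphism of ordinary rings with central image, where $\Lambda$ is commutative, and let $E$ be a $\Lambda$-algebra.
An \emph{$E$-module in $D(\Lambda')$} is an object $X\in D(\Lambda')$ with a map of $\Lambda$-algebras $E\to\REnd_{\Lambda'}(X)$.
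Let $\overline E$ be the cone of the unit $\Lambda\to E$.

\begin{Lem}\label{split}
Assume that $\RHom_\Lambda(\overline E[1],-)$ preserves $D^{\leq 0}(\Lambda)$.
Let $X\to Y\to Q$ be a cofibre sequence of $E$-modules in $D(\Lambda')$ with $\RHom_{\Lambda'}(Q,X)\in D^{\leq 0}(\Lambda)$.
Then every retraction $\rho\colon Y\to X$ in $D(\Lambda')$ lifts to a map of $E$-modules.
\end{Lem}
\begin{proof}
Put $N=\RHom_{\Lambda'}(Q,X)$ and let $N_E$ be the complex of $E$-module maps from $Q$ to $X$.
The normalized bar resolution writes $N_E$ as the limit of a tower with bottom term $N$ and $n$-th fibre
$$\RHom_\Lambda\big((\overline E[1])^{\otimes n},N\big)\in D^{\leq 0}(\Lambda).$$
So all terms of the tower lie in $D^{\leq 0}(\Lambda)$ and the transition maps are surjective on $\HH^0$.
By the Milnor sequence, $\HH^1(N_E)=0$ and $\HH^0(N_E)\to\HH^0(N)$ is surjective.
The first fact gives a retraction $\rho'$ of $E$-modules.
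The difference $\rho-\rho'$ factors through $Q$ in $D(\Lambda')$, so it lifts by the second fact.
\end{proof}

\section{Derived Hecke algebra}
Put $\cU_G=R[G/K]$.
Since $p$ is invertible in $R$, the category of smooth $R[G]$-modules has enough projectives.
We define $\cH(G)=\REnd_G(\cU_G)$ as the endomorphism dg algebra of a projective resolution.
The classical Hecke algebra $\cZ_G=\End_G(\cU_G)$ has the basis $T_\lambda$, $\lambda\in P^+$, where $T_\lambda$ sends the coset $K$ to the sum of the cosets in $K\varpi^\lambda K$.

For every smooth representation $V$ the complex $\RHom_G(\cU_G,V)\simeq C^\ast(K,V)$ is a right $\cH(G)$-module.
Compact induction gives an algebra map $C^\ast(K,R)\to\cH(G)$, through which $C^\ast(K,R)$ acts by cup product.
Shapiro's lemma gives the decomposition into \emph{components}
$$\HH^i(\cH(G))=\HH^i(K,\cU_G)=\bigoplus_{\lambda\in P^+}\HH^i(\underline M_\lambda(\F_q),R).$$

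Let $\mathfrak Z(G)$ be the centre of the category of smooth $R[G]$-modules.

\begin{Def}
A \emph{central lift} is an $R$-algebra homomorphism $\zeta\colon\cZ_G\to\mathfrak Z(G)$ such that $\zeta(z)$ acts on $\cU_G$ as $z$.
\end{Def}

A central lift makes the category of smooth representations $\cZ_G$-linear.
In particular, it makes $\cH(G)$ a dg $\cZ_G$-algebra.

Let $M\subseteq G$ be a standard Levi subgroup and $K_M=K\cap M$.
Let $r_M$ be the normalized Jacquet functor for the parabolic subgroup $M\overline N$.
It is exact and preserves projectives.
By the Iwasawa decomposition there is an isomorphism $r_M\cU_G\cong\cU_M$ which sends the coset $K$ to $K_M$.
We obtain the Satake map
$$S_M\colon\cH(G)\too\cH(M).$$
In degree $0$ the map $S_T$ is the classical isomorphism of $\cZ_G$ with $R[X_\bullet]^W$, the ring of class functions on the dual group.

Choose an element of the Weil group which corresponds to $\varpi$.
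Evaluating class functions at this element defines excursion operators, so Fargues and Scholze provide homomorphisms $\zeta_M\colon\cZ_M\to\mathfrak Z(M)$ for all $M$.
They have the following properties (\cite{FS}, Sections IX.6 and IX.7; see also Section 1 of \cite{DHKM}).
First, $\zeta_T(\lambda)$ is the action of $\varpi^\lambda$.
Second, normalized induction from any parabolic subgroup with Levi factor $M$ takes $\zeta_M(S_Mz)$ to $\zeta_G(z)$.
By adjunction,
\begin{equation}\label{compatible}
r_M(\zeta_G(z))=\zeta_M(S_Mz)\qquad\text{for } z\in\cZ_G,
\end{equation}
and the same holds for the other parabolic subgroups with Levi factor $M$.
Since $S_T$ is injective on $\cZ_G$, the case $M=T$ shows that $\zeta_G$ is a central lift.

Unless stated otherwise, we regard $\cH(G)$ as a $\cZ_G$-algebra by means of $\zeta_G$.
By \eqref{compatible}, $S_M$ is a map of $\cZ_G$-algebras.

Let $v\colon X_\bullet\to\Z$ be the sum of the positive roots which are not roots of $M$.
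It vanishes on the coroots of $M$ and is positive on the other positive coroots.
It extends to a homomorphism $v\colon M\to\Z$ with $v(K_M)=0$ and $v(\varpi^\lambda)=v(\lambda)$.
We give the $\lambda$-component of $\HH^\ast(\cH(M))$ the \emph{weight} $v(\lambda)$, which makes $\cZ_M$ a graded ring.
Let $\Sigma_M\subseteq\cZ_M$ be the multiplicative set of all $1+f$, where $f$ is a sum of elements of negative weight.

\begin{Pro}\label{generic}
Let $R=k$. Then $S_M$ induces an equivalence of $\Sigma_M^{-1}\cZ_M$-algebras
$$\cH(G)\otimes_{\cZ_G}\Sigma_M^{-1}\cZ_M\too\Sigma_M^{-1}\cH(M).$$
\end{Pro}
\begin{proof}
Fix $i\geq 0$ and put $N_G=\HH^i(\cH(G))$ and $N_M=\HH^i(\cH(M))$.
Both algebras are the colimits of their truncations $\tau^{\leq n}$.
So it suffices to show that each cohomology module of the cone of $N_G\otimes^{L}_{\cZ_G}\cZ_M\to N_M$ is killed by an element of $\Sigma_M$.

\emph{Finiteness.}
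Filter $N_G$ by the sums of the components with $v(\lambda)\leq n$, and likewise $\cZ_G$.
By Proposition \ref{BT}(b), the operator $T_\mu$ maps the $\lambda$-component into the components $\nu\leq\lambda+\mu$.
The map to the $(\lambda+\mu)$-component is restriction, so it is bijective if $\underline M_{\lambda+\mu}=\underline M_\lambda$.
The monoid $P^+$ is finitely generated, and the $\lambda\in P^+$ with a given centralizer form a finitely generated ideal in a face of $P^+$.
All components are finite-dimensional.
By induction on the order $\leq$, the Rees ring $\widetilde\cZ_G$ is therefore a finitely generated $k$-algebra, and the Rees module $\widetilde N_G$ is finitely generated over it.
In the same way, $\cZ_M$ is noetherian and $N_M$ is finitely generated over it.

\emph{The graded map.}
On cohomology, $S_M$ is restriction to $K_M$ followed by the projection $\cU_G\to r_M\cU_G=\cU_M$.
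By Proposition \ref{BT}(a), it maps the $\lambda$-component into the components $\nu\leq\lambda$.
The map to the $\lambda$-component is a non-zero multiple of restriction from $\underline M_\lambda$ to $\underline M_\lambda\cap\underline M$.
In particular, $S_M$ is filtered and induces $\gr S_M\colon\gr N_G\to N_M$.

Call $\lambda$ \emph{large} if it is dominant for $M$ and pairs positively with all simple roots outside $M$.
Then $\lambda\in P^+$ and $\underline M_\lambda\subseteq\underline M$.
Suppose that $\lambda$ is large and that $\nu\leq\lambda$ is dominant for $M$ with $v(\nu)=v(\lambda)$.
Then $\lambda-\nu$ is a sum of positive coroots of $M$, so $\nu$ is large as well.
By triangularity, $\gr S_M$ maps the sum of the large components of $\gr N_G$ isomorphically onto the sum of the large components of $N_M$.

Fix a large $\mu$ which is central in $M$.
Then $T_\mu$ maps $\gr N_G$ into the sum of the large components.
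The element $\gr S_M(T_\mu)$ is a non-zero multiple of translation by $\mu$, and some power of it takes any given component of $N_M$ to a large one.
Hence
\begin{equation}\label{graded}
(\gr N_G)[T_\mu^{-1}]\cong N_M\qquad\text{and}\qquad(\gr\cZ_G)[T_\mu^{-1}]\cong\cZ_M.
\end{equation}

\emph{Conclusion.}
The Rees objects of $\cZ_M$ and $N_M$ are $\cZ_M[s]$ and $N_M[s]$, with $s$ of weight $1$.
Let $Q$ be the cone of
$$\widetilde N_G\otimes^L_{\widetilde\cZ_G}\cZ_M[s]\too N_M[s].$$
Its cohomology modules are finitely generated graded $\cZ_M[s]$-modules.
By \eqref{graded} its derived reduction modulo $s$ vanishes, so $s$ acts bijectively on them.
By Nakayama's lemma each of them is killed by an element $1+sf$.
As annihilators are homogeneous, we may take $f$ of weight $-1$.
Setting $s=1$ is exact on graded modules and turns $1+sf$ into an element of $\Sigma_M$.
\end{proof}

\section{The case $q\equiv 1 \bmod \ell$}
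In this section $q\equiv 1\bmod\ell$ and $\ell\nmid|W|$.
Then $\sqrt q\in\Z_\ell$, and until Theorem \ref{satake} we take $R=\Z_\ell$.
Let $C$ be the Sylow $\ell$-subgroup of $\underline T(\F_q)$.
The Iwahori subgroup attached to $\underline B$ is $J\rtimes C$, where $J$ has pro-order prime to $\ell$.
The following lemma is part of Puig's description \cite{Pu} of the principal block. We include a direct proof.

\begin{Lem}\label{resolution}
The trivial $K$-module $R$ has a resolution by finite sums of copies of $R[K/J]$.
\end{Lem}
\begin{proof}
Let $\Gamma=\underline G(\F_q)$, let $U$ be the unipotent radical of $\underline B(\F_q)$, and put $N=\F_\ell[\Gamma/\underline B(\F_q)]$.
The algebra $\End_\Gamma(N)\cong\F_\ell[W]$ is semisimple, and $N^U=N^{\underline B(\F_q)}$ by the Bruhat decomposition.
Let $L\subseteq N$ be a simple submodule.
Frobenius reciprocity gives $L^U\cong L_U\neq 0$, so some non-zero endomorphism of $N$ has image in $L$.
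Such endomorphisms form a right ideal, which contains a non-zero idempotent.
Thus every simple submodule of $N$ is a direct summand.
Hence $N$ is semisimple, and all its constituents have non-zero $J$-invariants.

The module $\F_\ell[K/J]$ is filtered by copies of $N$.
So $R$ and $R[K/J]$ belong to the class of finitely generated $R[\Gamma]$-modules whose simple subquotients all have non-zero $J$-invariants.
This class is closed under submodules and finite sums.
Taking $J$-invariants is exact, so every member is generated by its $J$-invariants.
\end{proof}

Let $\bH=R[J\backslash G/J]$ and $\bH_K=R[J\backslash K/J]$, and put $A=R[X_\bullet]$, with basis $\theta_\lambda$.
For a simple reflection $s=s_\alpha$ let $C_s$ be the $\ell$-part of $\alpha^\vee(\F_q^\times)$, and define
$$n=\frac{q-1}{|C_s|},\qquad N_s=n\sum_{c\in C_s}c,\qquad\partial_s(a)=\frac{a-s(a)}{1-\theta_{-\alpha^\vee}}\quad(a\in A).$$
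Since $\ell$ is odd, $C=C_s\times C^s$, where $s$ inverts $C_s$ and fixes $C^s$.
We have
\begin{equation}\label{leibniz}
\partial_s(ab)=\partial_s(a)b+s(a)\partial_s(b).
\end{equation}

The algebra $\bH$ is a direct factor of the pro-$p$ Iwahori--Hecke algebra and inherits its Bernstein presentation (\cite{Vi2}, Section 5).
It contains the commutative algebra $A[C]$, and multiplication $A\otimes_R\bH_K\to\bH$ is bijective.
The algebra $\bH_K$ is free over $R[C]$ on the double cosets $\tau_w$, $w\in W$.
For $c\in C$ and $a\in A$,
\begin{equation}\label{bernstein}
\tau_sc=s(c)\tau_s,\qquad\tau_s^2=q+N_s\tau_s,\qquad\tau_sa=s(a)\tau_s+N_s\partial_s(a).
\end{equation}
For a smooth representation $V$, the projection from $V^J$ to the normalized Jacquet module for $B$ is injective and $A$-linear (see Chapter II of \cite{Vi1}).
By \eqref{compatible}, the ring $\cZ_G$ therefore acts on $V^J$ through the central subalgebra $A^W\subseteq\bH$.

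Inducing the resolution of Lemma \ref{resolution} to $G$ and taking $J$-invariants gives $\cU_G^J=\bH\otimes_{\bH_K}R=A$ and an equivalence of $\cZ_G$-algebras
$$\cH(G)\simeq\REnd_{\bH}(A).$$
On the module $A$ the group $C$ acts trivially, and $\tau_s$ acts as
\begin{equation}\label{DL}
q\,s+(q-1)\partial_s.
\end{equation}
Restriction to $A[C]$ makes $A$ into an $\cH(G)$-module in $D(A[C])$, which we call $X$.
For $w\in W$ we write $w^\ast$ for the functor that twists the action of $A[C]$ by $w$.

\begin{Pro}\label{intertwiner}
For every $w\in W$ there is an equivalence $X\to w^\ast X$ of $\cH(G)$-modules in $D(A[C])$ which induces the map $w\colon A\to A$ on cohomology.
\end{Pro}
\begin{proof}
By composing, we may assume that $w=s$ is a simple reflection.
Let $\bH_s\subseteq\bH$ be the subalgebra generated by $A[C_s]$ and $\tau_s$.
The ring $A^s$ is central in $\bH_s$, so $E=\REnd_{\bH_s}(A)$ is an $A^s$-algebra, and $A$ defines an $E$-module $X_s$ in $D(A[C_s])$.
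Restriction to the subalgebra $\bH_s\otimes_RR[C^s]$ of $\bH$ gives a map
$$\cH(G)\too\REnd_{\bH_s\otimes R[C^s]}(A)\simeq E\otimes_RC^\ast(C^s,R).$$
Along this map, $X$ is the pullback of the exterior product of $X_s$ with the trivial $C^s$-module $R$.
Since $s$ fixes $C^s$, it suffices to construct an equivalence of $E$-modules $X_s\to s^\ast X_s$ which induces $s$.

\emph{The algebra $E$ satisfies the assumption of Lemma \ref{split}.}
Put $\bH'=R[C_s]\oplus R[C_s]\tau_s$.
Then $E\simeq\RHom_{\bH'}(R,A)$.
As $q+1$ is a unit, $R$ is a direct summand of
$$\bH'\otimes_{R[C_s]}R=R[\tau_s]/(\tau_s-q)(\tau_s+1).$$
So $E$ is an $A^s$-linear retract of $C^\ast(C_s,A)$.
By \eqref{DL} we have $\tau_sa=qa$ if and only if $s(a)=a$, so $\HH^0(E)=A^s$.
Hence $\overline E=\tau^{>0}E$ is a retract of the direct sum, over $i\geq 1$, of the complexes
$$A\xrightarrow{\ |C_s|\ }A\qquad\text{in degrees $2i-1$ and $2i$.}$$
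If $X_\bullet=\Z\mu\oplus X_\bullet^s$, then $1,\theta_\mu$ is a basis of $A$ over $A^s$.
Thus $\overline E[1]$ is a retract of a sum of bounded complexes of free $A^s$-modules in degrees $\geq 0$, as required.

\emph{An intertwining operator without poles.}
Let $V$ be an $\bH_s$-module.
Put $Q(V)=R[C_s]\otimes_RV$, where $C_s$ acts on the first factor and $A$ on the second.
Define
$$\iota\colon V\to Q(V),\quad x\mapsto\sum_{c\in C_s}c\otimes c^{-1}x,\qquad\quad\pi\colon Q(V)\to V,\quad c\otimes x\mapsto n\,c^{-1}x.$$
The map $\iota$ is $A[C_s]$-linear, while $\pi$ is $A$-linear and satisfies $\pi c=c^{-1}\pi$.
Since $|C_s|$ is odd, $\pi\iota=n\sum_cc^{-2}=N_s$.

On $Y(V)=V\oplus Q(V)$ we let $c\in C_s$ and $a\in A$ act by
$$c(x,f)=(c^{-1}x,\,cf),\qquad a(x,f)=\big(s(a)x+\partial_s(a)\pi(f),\,af\big).$$
By \eqref{leibniz} this is an $A[C_s]$-module, and it fits into an exact sequence
\begin{equation}\label{sequence}
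0\too s^\ast V\too Y(V)\too Q(V)\too 0.
\end{equation}
By \eqref{bernstein} and the identity $\pi\iota=N_s$, the map
$$\phi\colon V\too Y(V),\qquad x\mapsto(\tau_sx,\iota(x))$$
is $A[C_s]$-linear.
The functors $s^\ast$, $Y$ and $Q$ are exact and $A^s$-linear, and $\phi$ and \eqref{sequence} are natural in $V$.
Applying them to a projective resolution of $A$ gives a map $\phi\colon X_s\to Y(A)$ and a cofibre sequence $s^\ast X_s\to Y(A)\to Q(A)$ of $E$-modules in $D(A[C_s])$.

\emph{Splitting.}
Define
$$\rho\colon Y(A)\too s^\ast A,\qquad(x,f)\mapsto x-(s+\partial_s)(\pi(f)).$$
By \eqref{leibniz} we have $(s+\partial_s)(ab)=s(a)(s+\partial_s)(b)+\partial_s(a)b$.
So $\rho$ is an $A[C_s]$-linear retraction, and by \eqref{DL}
$$\rho\circ\phi=q\,s+(q-1)\partial_s-(q-1)(s+\partial_s)=s.$$
Since $Q(A)=A[C_s]$ is free, Lemma \ref{split} lifts $\rho$ to a map of $E$-modules.
Its composite with $\phi$ is the required equivalence.
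\end{proof}

\begin{Thm}\label{satake}
Assume that $q\equiv 1\bmod\ell$ and $\ell\nmid|W|$, and let $R$ be any commutative $\Z_\ell$-algebra.
There is an equivalence of $\cZ_G$-algebras
$$\cH(G)\simeq C^\ast\big(\underline T(\F_q)\rtimes W,\,R[X_\bullet]\big).$$
In particular, $\cH(G)$ is an $E_\infty$-algebra over $\cZ_G$.
\end{Thm}
\begin{proof}
Both sides commute with extension of scalars from $\Z_\ell$, so let $R=\Z_\ell$.
Put $A'=A[C]\rtimes W$ and $\widetilde X=A'\otimes_{A[C]}X$.
This is an $\cH(G)$-module in $D(A')$ with cohomology $A\rtimes W$ in degree $0$.
Its restriction to $A[C]$ is $\bigoplus_ww^\ast X$.
By adjunction, the map $X\to w^\ast X$ of Proposition \ref{intertwiner} gives an endomorphism of $\widetilde X$, which acts on cohomology as right multiplication by $w^{-1}$.

Let $\eta$ be the average of these endomorphisms over $W$, and let $X'$ be the colimit of
$$\widetilde X\xrightarrow{\ \eta\ }\widetilde X\xrightarrow{\ \eta\ }\widetilde X\xrightarrow{\ \eta\ }\cdots.$$
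On cohomology $\eta$ is idempotent, and its image is the $A'$-module $A$.
So $X'$ is an $\cH(G)$-module in $D(A')$ with underlying object $A$.
In other words, we have a map of $\cZ_G$-algebras
$$\Phi\colon\cH(G)\too\REnd_{A'}(A)=C^\ast(C\rtimes W,A)\simeq C^\ast(\underline T(\F_q)\rtimes W,A).$$
The target is the cochain algebra of a group acting on a commutative ring, so it is an $E_\infty$-algebra over $A^W=\cZ_G$.
Its cohomology is $\HH^\ast(C,A)^W$.

The composite $X\to\widetilde X\to X'$ is an equivalence of $\cH(G)$-modules in $D(A[C])$.
Hence $\HH^\ast(\Phi)$, followed by the inclusion into $\HH^\ast(C,A)$, is the restriction map
$$\Ext^\ast_{\bH}(A,A)=\Ext^\ast_{\bH_K}(R,A)\too\Ext^\ast_{\bH_K}(\bH_K\otimes_{R[C]}R,A)=\HH^\ast(C,A).$$
Here $\bH_K\otimes_{R[C]}R$ is the Iwahori--Hecke algebra of $W$ with parameter $q$.
The value at $q$ of the Poincar\'e polynomial of $W$ is congruent to $|W|$ modulo $\ell$, and hence a unit.
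So $R$ is the direct summand cut out by a multiple of $\sum_w\tau_w$.
The restriction map is therefore injective, and its image is the subspace on which all $\tau_s$ act by $q$.

In degree $0$ this subspace is $A^W$, by \eqref{DL}.
In positive degrees $\HH^\ast(C,A)=A\otimes_R\HH^\ast(C,R)$ is killed by $q-1$, by the K\"unneth formula.
There \eqref{DL} shows that $\tau_s$ acts as $s$, so the subspace again consists of the $W$-invariants.
Thus $\Phi$ is an equivalence.
\end{proof}

\begin{Rem}
On cohomology we obtain a ring isomorphism $\HH^\ast(\cH(G))\cong\HH^\ast(\cH(T))^W$ for $R=\Z_\ell$ and for all $R=\Z/\ell^r\Z$, without the condition $q\equiv 1\bmod\ell^r$ of \cite{Ve}.
This refines Corollary 4.8 of \cite{Ge}.
\end{Rem}

\section{The case $q\not\equiv 1\bmod\ell$}
In this section $e>1$ and $R=k$.
We begin with $\ell$-minimal groups, for which the obstruction is independent of the central lift.

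\begin{Pro}\label{obstruction}
Suppose that $\underline G$ is $\ell$-minimal and satisfies \eqref{hyp}, and fix an arbitrary central lift.
Let $k'\supseteq k$ be a field and $\chi\colon G\to k'^\times$ a character trivial on $K$.
Let $\Sigma\subseteq\cZ_G$ be a multiplicative set whose elements act on $\chi$ by non-zero scalars.
Then the $\Sigma^{-1}\cZ_G$-algebra $\Sigma^{-1}\cH(G)$ has no multiplication.
\end{Pro}
\begin{proof}
Assume that there is one.
Write $\Gamma=\underline G(\F_q)=K/K_1$.
Choose $\psi$ and $\mu$ as in Lemma \ref{minimal}, and put $\chi_1=\chi$ and $\chi_2=\chi\psi$.
We view $\chi_j$ as a representation on $k'$ and define
$$\pi_j\colon\cU_G\too\chi_j,\qquad gK\mapsto\chi_j(g).$$
This map is $\cZ_G$-linear, so $T_\lambda$ acts on $\chi_j$ by $\chi_j(\varpi^\lambda)\,|K\varpi^\lambda K/K|$.
For $\lambda\in X_0$ this is $\chi(\varpi^\lambda)$.
For $\lambda\notin X_0$ it is $0$, because the stabilizer of $\varpi^\lambda K$ has pro-order prime to $\ell$.
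So $\cZ_G$ acts on $\chi_1$ and $\chi_2$ through the same homomorphism.
The ring $\cZ_G$ is free over $k[X_0]$, and this homomorphism extends to
$$\Lambda=\Sigma^{-1}\cZ_G\otimes_{k[X_0]}k'\too k'.$$
It kills $t=T_\mu$.

\emph{Passing to Tate cohomology.}
By Lemma \ref{minimal}(a) we may choose a periodicity class $y\in\HH^\ast(\Gamma,k)$.
The $\Lambda$-algebra
$$E=(\cH(G)\otimes_{\cZ_G}\Lambda)[y^{-1}]$$
has a multiplication, and its underlying complex is $\widehat C^\ast(\Gamma,\cU_G^{K_1})\otimes_{\cZ_G}\Lambda$.
The complexes $X_j=C^\ast(K,\chi_j)[y^{-1}]=\widehat C^\ast(\Gamma,k')$ are right $E$-modules.

By minimality, $\cU_G^{K_1}$ is the direct sum of the trivial $\Gamma$-module $k[X_0]$ and a projective module.
So its Tate cohomology is $\widehat\HH{}^\ast(\Gamma,k)\otimes_kk[X_0]$.
It follows that both arrows in
$$\widehat C^\ast(\Gamma,k')\too\widehat C^\ast(\Gamma,\cU_G^{K_1})\otimes_{k[X_0]}k'\xrightarrow{\ \pi_j\ }X_j$$
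are equivalences, and their composite is the identity.
In particular $\Sigma$ acts invertibly on the middle term, which is therefore $E$.
Thus the map $C^\ast(K,k)\to\cH(G)$ induces an equivalence of $k'$-algebras
\begin{equation}\label{tate}
\widehat C^\ast(\Gamma,k')\simeq E,
\end{equation}
and $X_j$ is a free $E$-module on the class of $\pi_j$.

\emph{Two null-homotopies of $t$.}
The action of $k'$ on $\chi_j$ gives a map of $\Lambda$-algebras $k'\to\REnd_E(X_j)\simeq E$.
Restricting it, we get maps of $k[t]$-algebras
$$a_j\colon k=k[t]/(t)\too E,\qquad j=1,2.$$
We claim that they are not homotopic as maps of $k[t]$-modules.
Otherwise their $E$-linear extensions $k\otimes_{k[t]}E\to E$ would be homotopic as well.

Let $\mathcal K$ be the cone of $t$ on $\cU_G^{K_1}$.
There is a natural map $\widehat C^\ast(\Gamma,\mathcal K)\to k\otimes_{k[t]}E$.
Under the equivalence $E\simeq X_j$, the extension of $a_j$ is composition with $\pi_j$.
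So its restriction to $\widehat C^\ast(\Gamma,\mathcal K)$ is the map induced by
$$\mathcal K\too\cU_G^{K_1}/t\,\cU_G^{K_1}\xrightarrow{\ \pi_j\ }k'.$$

Since $\mu$ is minuscule, $K_1$ acts trivially on $N=k[K\varpi^\mu K/K]$.
The operator $t$ sends the coset $K$ to the sum $\sigma$ of the basis vectors of $N$.
Hence $\mathcal K$ contains the subcomplex $[k\xrightarrow{\sigma}N]$, which is equivalent to $N/k\sigma$.
The norm of the basis vector $\varpi^\mu K$ is a multiple of $\sigma$, so this vector defines a class in $\widehat\HH{}^{-1}(\Gamma,N/k\sigma)$.
Its image under $\pi_j$ is
$$\chi_j(\varpi^\mu)\in k'=\widehat\HH{}^{-1}(\Gamma,k').$$
These two elements differ because $\psi(\varpi^\mu)\neq 1$, which proves the claim.

By Lemma \ref{circle} there is a map of $k$-algebras $k[\epsilon]\to E$ that does not kill $\epsilon$.
In view of \eqref{tate} this contradicts Lemma \ref{nocircle}.
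\end{proof}

\begin{Thm}\label{failure}
Assume that $\underline G$ satisfies \eqref{hyp}, that $q\not\equiv 1\bmod\ell$ and that $\ell$ divides $|\underline G(\F_q)|$.
Then the $\cZ_G$-algebra $\cH(G)$ with coefficients in $k$ has no multiplication.
In particular, it is not an $E_2$-algebra over $\cZ_G$.
\end{Thm}
\begin{proof}
Choose a standard Levi subgroup $\underline M$ which is minimal among those with $\ell\mid|\underline M(\F_q)|$.
It is $\ell$-minimal and satisfies \eqref{hyp}.
By Proposition \ref{generic}, a multiplication on $\cH(G)$ induces one on the $\Sigma_M^{-1}\cZ_M$-algebra $\Sigma_M^{-1}\cH(M)$.

Let $k'=k(u)$ be a rational function field, and let $\chi$ be the character $g\mapsto u^{v(g)}$ of $M$.
Every element of $\Sigma_M$ acts on $\chi$ by a scalar in $1+u^{-1}k[u^{-1}]$, which is non-zero.
This contradicts Proposition \ref{obstruction}.
\end{proof}

By extension of scalars, the same conclusion holds with coefficients in $\Z_\ell[\sqrt q]$.
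If $\ell$ does not divide $|\underline G(\F_q)|$, then $\cH(G)=\cZ_G$.
So Theorems \ref{satake} and \ref{failure} combine to the following statement, in which $e$ is arbitrary.

\begin{Cor}\label{classification}
Assume that $\underline G$ satisfies \eqref{hyp} and that $\ell\nmid|W|$.
With coefficients in $k$, the following are equivalent:
\begin{itemize}
\item $\cH(G)$ is an $E_2$-algebra over $\cZ_G$;
\item $\cH(G)$ is an $E_\infty$-algebra over $\cZ_G$;
\item $q\equiv 1\bmod\ell$ or $\ell\nmid|\underline G(\F_q)|$.
\end{itemize}
\end{Cor}

The last statement involves no choice of central lift.
Let $D(G)$ be the derived $\infty$-category of smooth $k[G]$-modules.
By a braided monoidal category we mean an $E_2$-algebra in presentable stable $k$-linear $\infty$-categories.

\begin{Cor}\label{braided}
Suppose that $e>1$ and that $\underline G$ is $\ell$-minimal and satisfies \eqref{hyp}, for example $\underline G=\GL_e$ or $\PGL_e$.
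Then there is no fully faithful, colimit-preserving, $k$-linear functor from $D(G)$ to a braided monoidal category which sends $k[G/K]$ to the unit.
\end{Cor}
\begin{proof}
Suppose that $D(G)\subseteq\mathcal C$ is such an embedding.
The endomorphism algebra $\cH(G)$ of the unit is then an $E_3$-algebra, and the map from its connective cover $\cZ_G$ is an $E_3$-map.
This gives a braided monoidal functor $D(\cZ_G)\to\mathcal C$ (see Section 4.8.5 of \cite{HA}), which makes $\mathcal C$ a $\cZ_G$-linear monoidal category.
For this linear structure, $\cH(G)$ is an $E_2$-algebra over $\cZ_G$.

The subcategory $D(G)$ is closed under colimits, so it inherits the $\cZ_G$-linear structure.
Such a structure is an $E_2$-map from $\cZ_G$ to the endomorphism algebra of the identity functor of $D(G)$.
That algebra computes the self-extensions of the full Hecke algebra of $G$ as a smooth bimodule.
So it has no cohomology in negative degrees, and its $\HH^0$ is $\mathfrak Z(G)$.
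Hence the $E_2$-map is determined by a ring homomorphism $\cZ_G\to\mathfrak Z(G)$, which by construction is a central lift.
This contradicts Proposition \ref{obstruction} with $\chi=1$ and $\Sigma=\{1\}$.
\end{proof}

The category $D_{\mathrm{lis}}(\mathrm{Bun}_G,k)$ of \cite{FS} contains $D(G)$ through extension by zero from the locus of trivial bundles.
For the groups of Corollary \ref{braided} it therefore has no braided monoidal structure with unit $k[G/K]$.

\begin{Rem}
The proof of Theorem \ref{failure} only needs one $\ell$-minimal Levi subgroup satisfying \eqref{hyp}.
For the three excluded simple groups such a Levi subgroup exists at every non-banal prime with $e>1$, except when $e\in\{3,6\}$ for $G_2$, $e\in\{8,12\}$ for $F_4$, or $e\in\{15,20,24,30\}$ for $E_8$.
We leave these cases open, as well as the primes $\ell$ which divide both $q-1$ and $|W|$.
\end{Rem}

\end{document}
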